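# A short proof of Goto's theorem on bihermitian deformations of Kähler Poisson manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved that a holomorphic Poisson structure on a compact Kähler manifold deforms the Kähler metric into bihermitian metrics with one complex structure fixed, provided an obstruction space vanishes. We give a short proof that needs no vanishing hypothesis. We solve one elliptic equation for a $(0,2)$-form by the inverse function theorem. The solution defines a nondegenerate $2$-form, which is closed by a one-line $L^2$ estimate. The bihermitian structure is read off from this form.

## 1. The theorem and its history

A *bihermitian structure* $(J^+,J^-,h)$ consists of two integrable complex structures and a Riemannian metric $h$, Hermitian for both, such that

$$-d^c_+\omega_+=d^c_-\omega_-=db \tag{1}$$

for some real $2$-form $b$. Here $\omega_\pm=h(J^\pm\cdot,\cdot)$ and $d^c_\pm=i(\bar\partial_\pm-\partial_\pm)$.

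**Theorem.** *Let $(X,J)$ be a compact complex manifold with a Kähler form $\omega$ and a holomorphic Poisson structure $\beta$. There is a smooth family of bihermitian structures $(J^+_t,J^-_t,h_t)$, $|t|<\varepsilon$, real-analytic in $t$, such that $h_0$ is the Kähler metric and*

$$J^+_t=J^-_0=J,\qquad \frac{d}{dt}J^-_t\Big|_{t=0}=-2(\beta\cdot\omega+\bar\beta\cdot\omega).$$

*The Kodaira–Spencer class of $\{J^-_t\}$ is $-2[\beta\cdot\omega]\in H^1(X,\Theta)$, where $\Theta$ is the holomorphic tangent sheaf. If $\beta\neq0$ and $t\ne0$, then $J^-_t\neq\pm J$.*

This contains the main theorem of Goto's paper [Go1, Theorem 0.1], which also assumes $\bigoplus_{i=0}^3H^i(X,\wedge^{3-i}\Theta)=0$.

### Previous work

Goto's proof constructs interlocking power series in the Clifford algebra of $T\oplus T^*$ and proves convergence by majorants. It relies on his stability theorem for generalized Kähler structures [Go2], whose proof Cavalcanti later shortened [Ca]. The stability theorem alone does not keep $J^+$ fixed. Goto removed the vanishing hypothesis for surfaces in [Go3].

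The flow constructions of Hitchin [Hi1] and Gualtieri [Gu1] are short, but they require $[\beta\cdot\omega]=0$. Hitchin [Hi2] and Fiorenza–Manetti [FM] proved directly that $[\beta\cdot\omega]$ is tangent to a deformation of complex structure. Those results do not supply the metric.

The simplest earlier general approach that I know is Gualtieri's [Gu2, §§4, 5, 7]. He recasts generalized Kähler geometry and Hitchin's deformation in terms of Dirac structures. He then constructs a real closed $2$-form order by order as a power series, and applies it as a gauge transformation. His method also deforms generalized Kähler structures that are not Kähler.

Apostolov, Pym and Streets use Gualtieri's construction in recent work. They state the result for $H^{0,2}(X)=0$ [APS, Theorem 2.6] and adapt the construction to bivectors that are not Poisson. In [ASU, §2.2], existence on arbitrary compact Kähler manifolds is credited to Goto and Gualtieri. I therefore claim no priority for the statement.

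### What is new

The contribution is the proof. We look for a symplectic form $F$ near $\omega$ with

$$(F^{-1})^{2,0}=-it\beta. \tag{2}$$

Together, (2) and $dF=0$ are overdetermined. We drop the condition $dF=0$ and solve (2) within an explicit affine space of forms, where it is a determined equation with invertible linearization. Closedness then follows from two observations.

* Every form in this space satisfies $\|dF\|_{L^2}=2\|(dF)^{0,3}\|_{L^2}$.
* By (2) and the Jacobi identity for $\beta$, the form $dF$ has no $(0,3)$-part for an almost complex structure close to $J$.

The proof uses no order-by-order construction, obstruction classes, majorants or Maurer–Cartan equation. It uses no result from generalized geometry, not even the equivalence between generalized Kähler and bihermitian structures.

Two ideas are borrowed. The description of bihermitian structures by a taming symplectic form comes from [Hi1, Gu1]; see also [EFG] and [ASU, §2.2]. We prove what we need of it. The strategy of solving a determined equation first, and then showing that the remaining defect vanishes, is Kuranishi's [Ku]. A related use of that strategy in Poisson geometry is [BCL, Theorem 3.4].

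## 2. Conventions and standard tools

Tensors are extended complex-linearly. Types refer to $J$ unless stated otherwise, and $J^*\xi=\xi\circ J$. Adjoints and norms are taken with the Kähler metric $\omega(\cdot,J\cdot)$, and $\|\cdot\|$ is the $L^2$ norm.

We regard a $2$-form $F$ as the map $v\mapsto F(v,\cdot)$, and a bivector $\pi$ as the map $\xi\mapsto\pi(\xi,\cdot)$. The contraction $\beta\cdot\omega$ is the composite $\beta\omega:T^{0,1}\to T^{1,0}$. Other conventions change it by a constant factor, which can be absorbed into $\beta$. As in [Go1], the Kodaira–Spencer class of a family $J_t$ is represented by the $\Lambda^{0,1}\otimes T^{1,0}$-component of $\frac{d}{dt}J_t|_{t=0}$.

A holomorphic section $\beta$ of $\wedge^2T^{1,0}$ is *Poisson* if the bracket $\beta(df,dg)$ of local holomorphic functions satisfies the Jacobi identity.

Fix $0<\alpha<1$. We use the Newlander–Nirenberg theorem and the following three textbook facts.

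**(H) Hodge theory** [Ko, We]. On a compact Kähler manifold,
$$\Box:=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial=\partial\partial^*+\partial^*\partial .$$
Harmonic forms are smooth and $d$-closed. If $H$ is the harmonic projection, then $H+\Box:C^{k+2,\alpha}\to C^{k,\alpha}$ is an isomorphism on forms of each type, for all $k\geq0$.

**(I) Inverse function theorem.** A real-analytic map between Banach spaces whose derivative at a point is invertible has a real-analytic local inverse there.

**(S) Schauder regularity** [DN]. A $C^{2,\alpha}$ solution of a linear second-order elliptic system with $C^{k,\alpha}$ coefficients and right-hand side is locally $C^{k+2,\alpha}$.

## 3. The proof

### Step 1. An affine space of 2-forms

For a $(0,2)$-form $u$, put

$$Lu=Hu+d\bar\partial^*u+\bar\partial^*\bar\partial u,\qquad F(u)=\omega+Lu+\overline{Lu}.$$

Thus $F(u)$ is a real $2$-form. The $(0,2)$-part of $Lu$ is $(H+\Box)u$, and the remaining part $\partial\bar\partial^*u$ has type $(1,1)$. Hence

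$$(Lu+\overline{Lu})^{0,2}=(H+\Box)u. \tag{3}$$

We claim that for smooth $u$,

$$\|dF(u)\|=2\,\|(dF(u))^{0,3}\|. \tag{4}$$

Put $\gamma=\bar\partial^*\bar\partial u$. The forms $\omega$, $Hu$ and $d\bar\partial^*u$ are closed, so

$$dF(u)=\bar\partial\gamma+\partial\gamma+\overline{\partial\gamma}+\overline{\bar\partial\gamma}.$$

The four terms have types $(0,3)$, $(1,2)$, $(2,1)$ and $(3,0)$, so they are orthogonal. We have $\bar\partial^*\gamma=0$ because $(\bar\partial^*)^2=0$, and $\partial^*\gamma=0$ by type. By (H),

$$\|\partial\gamma\|^2=(\Box\gamma,\gamma)=\|\bar\partial\gamma\|^2 .$$

So the four terms have the same norm, which proves (4).

### Step 2. Solving equation (2)

On a neighbourhood of $0$ in the real Banach space $C^{3,\alpha}(\Lambda^{0,2})$, define

$$\Phi(u)=\big(F(u)^{-1}\big)^{2,0}\in C^{1,\alpha}(\wedge^2T^{1,0}).$$

This map is real-analytic, being composed of a bounded affine map, pointwise matrix inversion and a linear projection. It satisfies $\Phi(0)=0$, and

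$$D\Phi_u(w)=-\big(F(u)^{-1}(Lw+\overline{Lw})F(u)^{-1}\big)^{2,0}. \tag{5}$$

The bundle isomorphism $B\mapsto\omega^{-1}B\omega^{-1}$ takes $2$-forms of type $(p,q)$ to bivectors of type $(q,p)$. So (3) gives

$$D\Phi_0(w)=-\omega^{-1}\big((H+\Box)w\big)\omega^{-1}.$$

This is an isomorphism by (H). By (I), $\Phi$ is an analytic diffeomorphism from a neighbourhood $U$ of $0$ onto a neighbourhood of $0$. For small real $t$, set

$$u_t=\Phi^{-1}(-it\beta),\qquad F_t=F(u_t).$$

Then $F_0=\omega$, and $F_t$ is nondegenerate and satisfies (2).

*Smoothness in $x$.* Apart from the terms containing $Hw$, the operator (5) is a second-order differential operator between bundles of equal rank. It is elliptic at $u=0$, and its symbol depends continuously on $F(u)$. After shrinking $U$, it is elliptic for all $u\in U$.

Regard the smooth form $Hu_t$ as given. In local coordinates, (2) then reads $G(x,u_t,Du_t,D^2u_t)=0$ with $G$ smooth. Suppose $u_t\in C^{k+2,\alpha}$ with $k\geq1$. Differentiating the equation shows that each first partial derivative of $u_t$ solves a linear elliptic system with $C^{k,\alpha}$ coefficients and right-hand side. By (S), $u_t\in C^{k+3,\alpha}$. Hence $u_t$ is smooth.

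*Dependence on $t$.* The isomorphism $D\Phi_{u_t}$ now has smooth coefficients, and $Hw$ is always smooth. By (S), it restricts to an isomorphism $C^{k+2,\alpha}\to C^{k,\alpha}$ for every $k\ge1$. Apply (I) at $u_t$ in these spaces. The resulting local inverse agrees with $\Phi^{-1}$, because $\Phi$ is injective on $U$. So $t\mapsto u_t$ is real-analytic into every $C^{k+2,\alpha}$, on an interval independent of $k$. In particular, $F_t$ is jointly smooth in $(t,x)$.

### Step 3. The form $F_t$ is closed

Write $F=F_t$ and $\pi=F^{-1}$, and define

$$J^-_t=-\pi J^*F .$$

This real endomorphism is conjugate to $-J^*$. It is therefore an almost complex structure, and its bundle of $(0,1)$-vectors is $\pi(\Lambda^{1,0})$. Decomposing $\pi$ by type and using (2), we get

$$\pi J^*+J\pi=2i(\pi^{2,0}-\pi^{0,2})=2t(\beta+\bar\beta).$$

Composing on the right with $F$ gives

$$J^-_t=J-2t(\beta+\bar\beta)F_t. \tag{6}$$

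For local smooth complex functions, put $V_f=\pi(df)$ and $\{f,g\}=\pi(df,dg)=V_fg$. Since $F(V_f,\cdot)=df$, we have

$$F(V_g,V_k)=-\{g,k\},\qquad -F([V_f,V_g],V_k)=\{f,\{g,k\}\}+\{g,\{k,f\}\}.$$

Substituting these into the formula for the exterior derivative gives the classical identity

$$dF(V_f,V_g,V_k)=\sum_{\rm cyclic}\Big(V_f\,F(V_g,V_k)-F([V_f,V_g],V_k)\Big)=\sum_{\rm cyclic}\{f,\{g,k\}\}. \tag{7}$$

If $f$ and $g$ are $J$-holomorphic, then (2) gives

$$\{f,g\}=-it\,\beta(df,dg), \tag{8}$$

which is again $J$-holomorphic. Since $\beta$ is Poisson, (7) vanishes whenever $f,g,k$ are $J$-holomorphic. The fields $V_f$ with $f$ holomorphic span $\pi(\Lambda^{1,0})$. Therefore

$$P_t\,dF=0,$$

where $P_t$ is the pointwise projection of $3$-forms onto their $(0,3)$-part with respect to $J^-_t$.

By (6), $J_0^-=J$, and $\delta(t):=\sup_X|P_0-P_t|$ tends to $0$ as $t\to0$. Here $|\cdot|$ is the pointwise operator norm. Now (4) gives

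$$\|dF\|=2\|P_0\,dF\|=2\|(P_0-P_t)\,dF\|\le2\delta(t)\,\|dF\| .$$

Hence $dF_t=0$ as soon as $\delta(t)<\tfrac12$.

### Step 4. The bihermitian structure

*Integrability.* Since $dF=0$, equation (7) gives the Jacobi identity for all smooth functions. Equivalently, $[V_f,V_g]=V_{\{f,g\}}$. By (8), the bundle $\pi(\Lambda^{1,0})$ is then involutive, so $J^-_t$ is integrable.

*The metric.* Write $J^+=J$ and $J^-=J^-_t$. The relation $FJ^-=-J^*F$ says that $F(w,J^-v)=F(v,J^+w)$. Thus the bilinear forms $F(\cdot,J^\pm\cdot)$ are transposes of each other, and we can write

$$F(\cdot,J^\pm\cdot)=h\mp b$$

with $h=h_t$ real symmetric and $b=b_t$ real skew. Since $h_0$ is the Kähler metric, $h_t$ is positive definite for small $t$.

Decomposing $F$ by type with respect to $J^\pm$ gives

$$F(\cdot,J^\pm\cdot)=F^{1,1}_\pm(\cdot,J^\pm\cdot)+i(F^{2,0}_\pm-F^{0,2}_\pm).$$

The first term is symmetric and $J^\pm$-invariant, and the second is skew. So $h$ is Hermitian for both structures, and

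$$\omega_\pm=F^{1,1}_\pm,\qquad \mp b=i(F^{2,0}_\pm-F^{0,2}_\pm).$$

*The torsion condition.* The type components of $dF=0$ are

$$\partial_\pm F^{2,0}_\pm=0,\qquad \partial_\pm\omega_\pm=-\bar\partial_\pm F^{2,0}_\pm,$$

together with their conjugates. Hence

$$d^c_\pm\omega_\pm=i\big(\bar\partial_\pm F^{2,0}_\pm-\partial_\pm F^{0,2}_\pm\big)=i\,d\big(F^{2,0}_\pm-F^{0,2}_\pm\big)=\mp db .$$

This is (1). So $(J,J^-_t,h_t)$ is bihermitian. The family is algebraic in $F_t$, so it is smooth, and real-analytic in $t$.

*The first variation.* Equation (6) and $F_0=\omega$ give

$$\frac{d}{dt}J^-_t\Big|_{t=0}=-2(\beta\cdot\omega+\bar\beta\cdot\omega).$$

The $\Lambda^{0,1}\otimes T^{1,0}$-component is $-2\beta\cdot\omega$. It is $\bar\partial$-closed because $\beta$ is holomorphic and $\bar\partial\omega=0$, and it represents the Kodaira–Spencer class.

Finally, $F_t$ is invertible, so for $t\neq0$ equation (6) shows that $J^-_t$ differs from $J$ exactly where $\beta\neq0$. For small $t$ it is close to $J$, so it nowhere equals $-J$. This proves the theorem. $\blacksquare$

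## References

[APS] V. Apostolov, B. Pym, J. Streets, *Poisson K-stability and the semiclassical Yau–Tian–Donaldson correspondence*, arXiv:2607.06688.

[ASU] V. Apostolov, J. Streets, Y. Ustinovskiy, *The Riemannian and symplectic geometry of the space of generalized Kähler structures*, arXiv:2302.07314.

[BCL] M. Bailey, G. Cavalcanti, J. van der Leer Durán, *A neighbourhood theorem for submanifolds in generalized complex geometry*, arXiv:1906.12069.

[Ca] G. Cavalcanti, *Goto's generalized Kähler stability theorem*, arXiv:1206.1983.

[DN] A. Douglis, L. Nirenberg, *Interior estimates for elliptic systems of partial differential equations*, Comm. Pure Appl. Math. 8 (1955), 503–538.

[EFG] N. Enrietti, A. Fino, G. Grantcharov, *Tamed symplectic forms and generalized geometry*, arXiv:1112.2592.

[FM] D. Fiorenza, M. Manetti, *Formality of Koszul brackets and deformations of holomorphic Poisson manifolds*, arXiv:1109.4309.

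[Go1] R. Goto, *Deformations of generalized Kähler structures and bihermitian structures*, arXiv:0910.1651.

[Go2] R. Goto, *Deformations of generalized complex and generalized Kähler structures*, J. Differential Geom. 84 (2010), 525–560.

[Go3] R. Goto, *Unobstructed K-deformations of generalized complex structures and bihermitian structures*, arXiv:0911.2958.

[Gu1] M. Gualtieri, *Branes on Poisson varieties*, arXiv:0710.2719.

[Gu2] M. Gualtieri, *Generalized Kähler metrics from Hamiltonian deformations*, arXiv:1807.09704.

[Hi1] N. Hitchin, *Bihermitian metrics on Del Pezzo surfaces*, arXiv:math/0608213.

[Hi2] N. Hitchin, *Deformations of holomorphic Poisson manifolds*, arXiv:1105.4775.

[Ko] K. Kodaira, *Complex Manifolds and Deformation of Complex Structures*, Springer, 1986.

[Ku] M. Kuranishi, *New proof for the existence of locally complete families of complex structures*, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 142–154.

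[We] R. O. Wells, *Differential Analysis on Complex Manifolds*, Graduate Texts in Mathematics 65, Springer.
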